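\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\p{\partial}
\def\ep{\varepsilon}
\def\dv{\operatorname{div}}
\def\ls{\lesssim}
\def\T{\mathcal T}
\def\PP{\mathbb P}
\def\uu{\mathsf u}
\def\vv{\mathbf v}

\begin{document}
\title{Global uniform regularity for the 3D compressible MHD equations near a background magnetic field: the sharp Sobolev range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the compressible MHD equations in $\mathbb R^3$ when the shear viscosity in the $x_2$ and $x_3$ directions and the vertical resistivity have size $\ep\in[0,1]$. We prove that the background field $e_2$ is globally stable in $H^s$, uniformly in $\ep$, for every real $s>2$. No condition on low frequencies is needed. The perturbation tends to zero, and the limit $\ep\to0$ is uniform in time. The range is optimal: norm inflation occurs for every $0<s\le2$. Without the magnetic field it occurs for every $s>0$. The earlier theorem for this system required an integer $s\ge4$ and smallness of two negative horizontal Sobolev norms.
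\end{abstract}

\section{Introduction}

A magnetic field couples distant parts of a conducting fluid, and through this coupling the fluid can be damped in a direction in which it has no viscosity. We determine the Sobolev spaces in which this effect stabilizes the following anisotropic model in $\mathbb R^3$:
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\rho(\p_tu+u\cdot\nabla u)-Lu-\nabla\dv u+\nabla P(\rho)=B\cdot\nabla B-\tfrac12\nabla|B|^2,\\
&\p_tB+u\cdot\nabla B-MB=B\cdot\nabla u-B\dv u,\qquad \dv B=0.
\end{aligned}\right.
\end{equation}
Here $\rho,u,B$ are the density, velocity and magnetic field, and
\[
L=\p_1^2+\ep(\p_2^2+\p_3^2),\qquad M=\p_1^2+\p_2^2+\ep\p_3^2,\qquad 0\le\ep\le1 .
\]
The pressure is any smooth function on $(0,\infty)$ with $P'>0$. We put $c^2=P'(1)$.

To study the steady state $(1,0,e_2)$, write $\rho=1+a$, $B=e_2+b$, $U=(a,u,b)$ and $\dot f=\p_tf+u\cdot\nabla f$. The total pressure and its linear and nonlinear parts are
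\[
q=P(\rho)-P(1)+b_2+\tfrac12|b|^2,\qquad q_0=c^2a+b_2,\qquad Q=q-q_0 .
\]
Then \eqref{mhd} becomes
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\dot a+\rho\dv u=0,\\
&\rho\dot u-Lu-\nabla\dv u+\nabla q=B\cdot\nabla b,\\
&\dot b-Mb+B\dv u=B\cdot\nabla u,\qquad\dv b=0,
\end{aligned}\right.\qquad U|_{t=0}=U_0 .
\end{equation}

We write $\|\cdot\|_r$ for the $H^r$ norm, $\|\cdot\|$ for the $L^2$ norm, and $\nabla_h=(\p_1,\p_2)$. Regular solutions satisfy
\begin{equation}\label{en}
\mathsf e(t)+\int_0^t\mathsf d(u,b)\,d\tau=\mathsf e(0),
\end{equation}
where, with $\Phi(\rho)=\rho\int_1^\rho(P(z)-P(1))z^{-2}dz$,
\[
\mathsf e=\int\Big(\tfrac12\rho|u|^2+\Phi(\rho)+\tfrac12|b|^2\Big),\qquad
\mathsf d(u,b)=\|(\p_1u,\dv u,\nabla_hb)\|^2+\ep\|(\p_2u,\p_3u,\p_3b)\|^2 .
\]
If $|a|\le\frac12$, then $\mathsf e$ is comparable to $\|U\|^2$. Our energy and dissipation functionals are
\[
E=\|U\|_s,\qquad D^2=D_0^2+\|(\p_2u,\nabla q_0)\|_{s-1}^2,
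\]
\[
D_0^2=\|(\p_1u,\dv u,\nabla_hb)\|_s^2+\ep\|(\p_2u,\p_3u,\p_3b)\|_s^2 .
\]

Gao, Hu, Peng and Wu \cite{GHPW} proved global bounds for \eqref{sys}, uniform in $\ep$, when $P=\rho^3/3$ and $s\ge4$ is an integer. They assume that $\|U_0\|_s$ is small and also that
\begin{equation}\label{neg}
\big\||\nabla_h|^{-(1-\zeta)}U_0\big\|+\big\||\nabla_h|^{-(1-\zeta)}\p_3U_0\big\|\quad\text{is small, for some }0<\zeta<\tfrac1{20}.
\end{equation}
This condition yields time decay, on which their energy estimate depends. Our first result removes \eqref{neg} and lowers the regularity.

\begin{theo}\label{th1}
Let $s>2$ be real. There are $\delta_0,C>0$, depending only on $s$ and $P$, with the following property. If $0\le\ep\le1$, $\dv b_0=0$ and $\|U_0\|_s\le\delta_0$, then \eqref{sys} has a solution $U\in C([0,\infty);H^s)$ with $|a|\le\frac12$ and
\begin{equation}\label{main}
\sup_{t\ge0}\|U(t)\|_s^2+\int_0^\infty D(t)^2\,dt\le C\|U_0\|_s^2 .
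\end{equation}
It is unique among solutions with $|a|\le\frac12$, $E\in L^\infty_{\rm loc}$ and $D\in L^2_{\rm loc}$. Moreover, $\|U(t)\|_r\to0$ as $t\to\infty$ for every $r<s$.
\end{theo}

The vanishing dissipation limit was obtained in \cite{GHPW} for $s\ge9$ under \eqref{neg}. It holds for all the data of Theorem \ref{th1}.

\begin{theo}\label{th2}
Let $U^\ep$ be the solutions of Theorem \ref{th1} with the same datum $U_0$. Then
\[
\lim_{\ep\to0}\ \sup_{t\ge0}\|U^\ep(t)-U^0(t)\|_r=0\qquad\text{for every }r<s .
\]
On each bounded interval $[0,T]$ one has $\|U^\ep-U^0\|\le C_T\ep$.
\end{theo}

\begin{rema}
We claim no rate as $t\to\infty$ and no rate in $\ep$ that is uniform in time. For data satisfying the hypotheses of \cite{GHPW}, the algebraic rates proved there apply to our solutions by uniqueness. We do not improve those rates.
\end{rema}

Our last result shows that both $s>2$ and the magnetic field are necessary. By a \emph{finite-energy solution} we mean a distributional solution of the conservative form of the equations such that $|a|\le\frac12$, $(a,\rho u,b)$ is weakly continuous in $L^2$, and \eqref{en} holds with ``$\le$'' for all $t$.

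\begin{theo}\label{th3}
Let $\eta>0$.
\begin{itemize}
\item[(i)] Let $0<s\le2$. There are $u_0\in C_c^\infty$ with $\|u_0\|_s\le\eta$, a time $t_*\in(0,\eta]$ and $\ep_0>0$ such that, for $0\le\ep\le\ep_0$, every finite-energy solution of \eqref{sys} on $[0,t_*]$ with datum $(0,u_0,0)$ satisfies $\|u(t_*)\|_s\ge1/\eta$.
\item[(ii)] For the Navier--Stokes system given by \eqref{mhd} with $B\equiv0$, the same holds for every $s>0$, with some finite $t_*$.
\end{itemize}
\end{theo}

\begin{rema}
Thus, for $s>0$, the conclusion of Theorem \ref{th1} holds if and only if $s>2$. Global well-posedness for the system in (ii) with $\ep=0$ is listed as open in \cite{GHPW}. Part (ii) rules out stability in every $H^s$, $s>0$, but does not decide global existence.
\end{rema}

We recall the closest related work. Lin, Wu and Zhu \cite{LWZ} proved stability in $H^4$ for the incompressible version of \eqref{sys} with $\ep=0$. They convert $\p_2u$ into a time derivative through the induction equation and then use a symmetrized weighted energy. Lemma \ref{weight} below is a compressible, fractional form of their idea. The paper \cite{GHPW2} proves stability in $H^m$, $m\ge3$, for the compressible system with viscosity in both horizontal directions and resistivity in one. It uses a related cancellation and trades $\p_3a$ for $\p_3b_2$. The damping of the total pressure is familiar from non-resistive models \cite{DWZ}, and Lemma \ref{enh} adapts the cross terms of \cite{GHPW}.

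On the negative side, mixing by $2\frac12$-dimensional flows is a classical source of loss of regularity \cite{BT}. Ill-posedness of the Euler equations at borderline Sobolev indices is due to Bourgain and Li \cite{BL}. Feng, Wang and Wu \cite{FWW} found the sharp Sobolev range for incompressible flows with horizontal dissipation, using rescaled Euler solutions below the threshold. We compare solutions with rescaled profiles by the relative energy method \cite{FJN}.

Section \ref{s2} explains the method. Section \ref{s3} proves the uniform estimates, Section \ref{s4} the decay and the convergence, and Section \ref{s5} the norm inflation. The appendix contains the anisotropic inequalities. Unless stated otherwise, the constant in $\ls$ depends only on $s$ and $P$.

\section{Difficulties and outline of the proof}\label{s2}

Put $K=\sqrt{ED}$. The expected time integrability is $E\in L^\infty$, $K\in L^4$ and $D\in L^2$. An error of size $DK^2=ED^2$ is therefore acceptable.

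\textbf{Step 1: Reduction to one term.}
The whole gradient of $q_0$ is dissipated, and $c^2a=q_0-b_2$. This makes all terms involving the density acceptable. Let $\Lambda=|\nabla|^s$, let $\PP$ be the Leray projector, and put $\Omega=\Lambda\PP u$. The only remaining terms are $\int g\,\Omega_i\Omega_j$, where $g$ is a component of $\nabla_hu$ or $\dv u$.

\textbf{Step 2: A damped equation for $\p_2u$.}
Such a term can be controlled if $g$ is a time derivative, an $x_1$ derivative, or belongs to $L^{4/3}$ in time. Substituting the induction equation for $\p_2u$ leaves $\p_2^2b$. Substituting the momentum equation for $\p_2^2b$ produces a weight that is too rough when $s$ is close to $2$. Instead, we observe that the two equations together give a damped equation for $\p_2\PP u$. We subtract the response to its linear forcing, which is one derivative smoother, and prove that the remainder is in $L^{4/3}$ in time.

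\textbf{Step 3: Decay.}
Away from small vertical frequencies, the energy flux in the $x_1$ direction is controlled by the dissipation. Little energy can therefore leave the slab $|x_1|\ls\sqrt T$ by time $T$, and inside the slab the viscosity $\p_1^2$ removes it.

\textbf{Step 4: Sharpness.}
We let a thin vortex column parallel to the $x_1$ axis stir the component $u_1$. At $s=2$ the viscosity and the magnetic damping survive the rescaling, so we keep both in the profile equation.

\section{Global in time uniform regularity}\label{s3}

Fix $s>2$. In Sections \ref{s31}--\ref{s34}, $U\in C^1([0,T];H^\infty)$ solves \eqref{sys} and
\begin{equation}\label{boot}
|a|\le\tfrac12,\qquad N:=\sup_{[0,T]}E+\|D\|_{L^2(0,T)}\le1 .
\end{equation}

\begin{prop}\label{apriori}
Under \eqref{boot}, $N^2\ls\|U_0\|_s^2+N^3$.
\end{prop}

For $I\subset\{1,2,3\}$ we use the mixed norm and the trilinear form
\[
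|f|_I=\int\Big(\int|\hat f|^2\,d\xi_{I^c}\Big)^{1/2}d\xi_I,\qquad
\T(f,g,h)=\iint|\hat f(\xi)||\hat g(\eta)||\hat h(-\xi-\eta)|\,d\xi\,d\eta ,
\]
with $|f|_\emptyset=\|f\|$. By Lemma \ref{app}, $\T(f,g,h)\le|f|_{I_1}|g|_{I_2}|h|_{I_3}$ whenever $I_1,I_2,I_3$ partition $\{1,2,3\}$. We set $J=\langle\nabla\rangle^{s-1}$ and $f^*=J\nabla f$. In Sections \ref{s3} and \ref{s4} the letters $w,\tilde w$ stand for $u$ or $b$.

\subsection{Product and commutator estimates}\label{s31}

System \eqref{sys} can be written as
\begin{equation}\label{lin}
\begin{aligned}
&\p_ta+\dv u=F_a:=-\dv(au),\\
&\p_tu-Lu-\nabla\dv u+\nabla q_0-\p_2b=F_u:=b\cdot\nabla b-u\cdot\nabla u-a\dot u-\nabla Q,\\
&\p_tb-Mb+e_2\dv u-\p_2u=F_b:=b\cdot\nabla u-u\cdot\nabla b-b\dv u .
\end{aligned}
\end{equation}

\begin{lemm}\label{basic}
We have
\begin{gather}
\|(\nabla_hU,\nabla w_3,\dot U,\p_tU)\|_{s-1}\ls D,\qquad\|(\nabla Q,F_a,F_u,F_b)\|_{s-1}\ls ED,\label{b1}\\
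|U|_{123}+|U|_{23}+|\nabla U|_{23}\ls\min(E,K),\label{b2}\\
|\nabla w|_{123}+|w^*|_1+|b^*|_2+\|q_0^*\|\ls K,\label{b3}\\
|w_3|_{123}+|\nabla w_3|_{123}+|w_3^*|_1+|\dv u|_{123}\ls D.\label{b4}
\end{gather}
Moreover, $|g|_3+|g|_{23}\ls D$ whenever $\|g\|_{s-1}\ls D$.
\end{lemm}

\begin{proof}
The identities $c^2a=q_0-b_2$ and $\p_3w_3=\dv w-\p_1w_1-\p_2w_2$ give the bounds for $\nabla_hU$ and $\nabla w_3$. Now \eqref{b2}--\eqref{b4} and the last assertion follow from Lemma \ref{app}(b). For $q_0^*$ we use $\|q_0^*\|\ls\min(E,D)$.

Any product of a component of $U$ with one of $\nabla w$ satisfies
\[
\|U\nabla w\|_{s-1}\ls|U|_{23}|w^*|_1+|JU|_1|\nabla w|_{23}\ls K^2 .
\]
Also $\|U\nabla q_0\|_{s-1}\ls ED$ by \eqref{prod}. Hence $\|U\nabla U\|_{s-1}\ls ED$. By \eqref{prod}, multiplication by a smooth function of $a$ is bounded on $H^{s-1}$. Since $\nabla Q=(P'(\rho)-c^2)\nabla a+\frac12\nabla|b|^2$, we get $\|\nabla Q\|_{s-1}\ls ED$. The remaining bounds follow from \eqref{sys} and \eqref{lin}.
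\end{proof}

Call a scalar or matrix Fourier multiplier $\Gamma$ \emph{of order $s$} if its symbol is locally Lipschitz, $\Gamma(0)=0$ and $|\nabla\Gamma(\xi)|\ls\langle\xi\rangle^{s-1}$. Then $|\widehat{\Gamma f}|\ls|\widehat{f^*}|$ and
\[
|\Gamma(\xi+\eta)-\Gamma(\eta)|\ls|\xi|\big(\langle\xi\rangle^{s-1}+\langle\eta\rangle^{s-1}\big).
\]
Consequently,
\begin{equation}\label{c0}
|\langle[\Gamma,f]g,h\rangle|\ls\T(f^*,g,h)+\T(\nabla f,Jg,h).
\end{equation}

\begin{lemm}\label{comm}
If $\Gamma$ is of order $s$, then
\[
\|[\Gamma,w\cdot\nabla]\tilde w\|\ls DK,\qquad|\langle[\Gamma,a]\dot u,h\rangle|\ls DK|h|_1 .
\]
\end{lemm}

\begin{proof}
By \eqref{c0}, the first quantity is at most a constant times
\[
|w^*|_1|\nabla_h\tilde w|_{23}+|\nabla w|_{123}\|J\nabla_h\tilde w\|+\|w_3^*\|\,|\p_3\tilde w|_{123}+|\nabla w_3|_{23}|\tilde w^*|_1 .
\]
Since $c^2a^*=q_0^*-b_2^*$, the second is at most a constant times
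\[
\big(\|q_0^*\|\,|\dot u|_{23}+|b^*|_2|\dot u|_3+|\nabla a|_{23}\|J\dot u\|\big)|h|_1 .
\]
Apply Lemma \ref{basic}.
\end{proof}

\begin{lemm}\label{tri}
Let $f,\tilde f\in\{a,u,b\}$.
\begin{itemize}
\item[(A)] If $\|g\|_{s-1}\ls D$ and $(f,\tilde f)\ne(u,u)$, then $\T(g,f^*,\tilde f^*)\ls ED^2$. When $f=\tilde f=a$ we also assume $|g|_{123}\ls D$.
\item[(B)] If $\|g\|\ls D$ and $k\in\{U,\nabla a,\nabla w\}$, then $\T(g,k,f^*)\ls ED^2$. When $k=\nabla a$ and $f=a$ we also assume $|g|_1\ls D$.
\end{itemize}
\end{lemm}

\begin{proof}
Replace each $a^*$ by $q_0^*$ or $b^*$. The terms in (A) are then bounded by one of
\[
|g|_3|b^*|_2|w^*|_1,\qquad|g|_{23}\|q_0^*\|\,|w^*|_1,\qquad|g|_{123}\|q_0^*\|^2 .
\]
The terms in (B) are bounded by one of
\[
\|g\|\,|k|_{23}|w^*|_1,\qquad\|g\|\,|k|_{123}\|q_0^*\|,\qquad|g|_1|k|_{23}\|q_0^*\|,
\]
the last being used only for $k=\nabla a$. Each is $O(DK^2)$.
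\end{proof}

\subsection{Enhanced dissipation of the velocity and the total pressure}

\begin{lemm}\label{enh}
We have $\int_0^TD^2\ls\sup_{[0,T]}E^2+\int_0^TD_0^2+N^3$.
\end{lemm}

\begin{proof}
With inner products in $H^{s-1}$, \eqref{lin} and \eqref{b1} give
\begin{align*}
\tfrac d{dt}\langle u,\p_2b\rangle&=\langle\p_tu,\p_2b\rangle-\langle\p_2u,\p_tb\rangle\le-\|\p_2u\|_{s-1}^2+CDD_0+CED^2,\\
\tfrac d{dt}\langle u,\nabla q_0\rangle&=\langle\p_tu,\nabla q_0\rangle-\langle\dv u,\p_tq_0\rangle\le-\|\nabla q_0\|_{s-1}^2+CDD_0+CED^2 .
\end{align*}
Add, integrate in time, and apply Young's inequality to $DD_0$.
\end{proof}

\subsection{Highest order derivative estimate}

\begin{lemm}\label{top}
Let $\Gamma$ be a scalar multiplier of order $s$ with real, even symbol. Put $\mathsf e_\Gamma=\frac12\int(c^2|\Gamma a|^2+\rho|\Gamma u|^2+|\Gamma b|^2)$. Then
\[
\tfrac d{dt}\mathsf e_\Gamma+\mathsf d(\Gamma u,\Gamma b)=-\langle[\Gamma,u\cdot\nabla]u,\Gamma u\rangle+O(ED^2).
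\]
\end{lemm}

\begin{proof}
Apply $\Gamma$ to \eqref{sys} and test with $(c^2\Gamma a,\Gamma u,\Gamma b)$. The linear terms containing $\Gamma\dv u$ cancel by the definition of $q_0$. Also $\int B\cdot\nabla(\Gamma u\cdot\Gamma b)=0$. The right side is therefore $-\langle[\Gamma,u\cdot\nabla]u,\Gamma u\rangle+I_1+I_2+I_3$, where
\begin{align*}
I_1&=\tfrac12\int\dv u\,(c^2|\Gamma a|^2+|\Gamma b|^2)-c^2\langle\Gamma(a\dv u),\Gamma a\rangle-\langle\Gamma(b\dv u),\Gamma b\rangle,\\
I_2&=\langle\Gamma Q,\Gamma\dv u\rangle-\langle[\Gamma,a]\dot u,\Gamma u\rangle-\langle a[\Gamma,u\cdot\nabla]u,\Gamma u\rangle,\\
I_3&=-c^2\langle[\Gamma,u\cdot\nabla]a,\Gamma a\rangle-\langle[\Gamma,u\cdot\nabla]b,\Gamma b\rangle+\langle[\Gamma,b\cdot\nabla]b,\Gamma u\rangle+\langle[\Gamma,b\cdot\nabla]u,\Gamma b\rangle .
\end{align*}
The term $I_1$ is bounded by the sum over $f=a,b$ of $\T(\dv u,f^*,f^*)+\T((\dv u)^*,f,f^*)$, to which Lemma \ref{tri} applies. By \eqref{b1} and Lemma \ref{comm},
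\[
|I_2|\ls ED^2+DK^2+\|a\|_{L^\infty}DKE\ls ED^2 .
\]
By \eqref{c0}, $I_3$ is bounded by terms
\[
\T(w_l^*,\p_lf,\tilde f^*)+\T(\nabla w_l,J\p_lf,\tilde f^*),\qquad(w,f,\tilde f)=(u,a,a),\ (u,b,b),\ (b,b,u),\ (b,u,b).
\]
For $l=1,2$, use (A) with $g=\p_lf$ on the first and (B) with $g=J\p_lf$ on the second. For $l=3$, use (B) with $g=w_3^*$ on the first and (A) with $g=\nabla w_3$ on the second. The additional hypotheses hold by \eqref{b4}.
\end{proof}

\begin{lemm}\label{expand}
Up to an error $O(ED^2)$, the quantity $\langle[\Lambda,u\cdot\nabla]u,\Lambda u\rangle$ is a linear combination, with constant coefficients, of integrals $\int g\,\Omega_i\Omega_j$ with $g\in\{\p_1u_k,\p_2u_k,\dv u\}$.
\end{lemm}

\begin{proof}
Write $|\xi+\eta|^s-|\eta|^s=|\xi|^s+s\,\xi\cdot\eta\,|\eta|^{s-2}+r(\xi,\eta)$. Correspondingly,
\begin{equation}\label{exp}
[\Lambda,u\cdot\nabla]u=\Lambda u\cdot\nabla u-s\sum_{j,l}\p_ju_l\,\p_j\p_l|\nabla|^{s-2}u+R .
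\end{equation}
Taylor's formula gives $|r|\ls|\xi|^2|\eta|^{s-2}$ for $|\xi|\le|\eta|$, and $|r|\ls|\xi|^{s-1}|\eta|$ for $|\eta|\le|\xi|$. Fix $\theta$ with $\frac12<\theta<\min(1,s-\frac32)$. Then
\[
|r||\eta_h|\ls|\xi||\eta|^{s-1}|\eta_h|+|\xi|^{s-\theta}|\eta|^\theta|\eta_h|,\qquad
|r||\eta_3|\ls|\xi|^{1+\theta}|\eta|^{s-\theta}+|\xi|^s|\eta| .
\]
It follows that
\[
|\langle R,\Lambda u\rangle|\ls\T(J\nabla_hu,\nabla u,u^*)+\T(u_3^*,\nabla u,u^*)
+\big||\nabla|^\theta(\nabla_hu,\nabla u_3)\big|_3\,\big||\nabla|^{s-\theta}u\big|_2\,|u^*|_1 .
\]
This is $O(ED^2)$ by (B) and Lemma \ref{app}(b), since $s-1-\theta>\frac12$.

Part (B) also handles $\Lambda u_3\,\p_3u$ and the terms with $(j,l)\ne(3,3)$ in \eqref{exp}. It allows us to replace $-\p_3^2|\nabla|^{s-2}u$ by $\Lambda u$, because the difference is $(\p_1^2+\p_2^2)|\nabla|^{s-2}u$. We are left with
\[
\int\big((\Lambda u_h\cdot\nabla_hu)\cdot\Lambda u+s\,\p_3u_3|\Lambda u|^2\big).
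\]
Since $\|\Lambda u-\Omega\|\ls\|\dv u\|_{s-1}\le D$, one more use of (B) replaces $\Lambda u$ by $\Omega$. Finally, $\p_3u_3=\dv u-\p_1u_1-\p_2u_2$.
\end{proof}

\subsection{Estimate of the critical term}\label{s34}

Time norms in this subsection are taken over $(0,T)$. Call a scalar function $G$ \emph{admissible} if
\[
\|G\|_{L^\infty H^s}+\|(\nabla_hG,\p_tG)\|_{L^2H^{s-1}}\ls N .
\]
The components of $U$ are admissible. Call $g$ \emph{negligible} if $\big|\int_0^T\!\int g\,\Omega_i\Omega_j\big|\ls N^3$ for all $i,j$. Both terms apply componentwise to vectors.

When auxiliary functions occur, we enlarge $E(t)$ and $D(t)$ to include their norms, keeping $\sup E+\|D\|_{L^2}\ls N$ and $K=\sqrt{ED}$. All previous upper bounds remain true. Note that $\|K\|_{L^4}\ls N$ and $\|DK\|_{L^{4/3}}\ls N^2$.

\begin{lemm}\label{weight}
\begin{itemize}
\item[(i)] If $\big\||g|_{23}\big\|_{L^{4/3}}\ls N$, then $g$ is negligible.
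\item[(ii)] If $G$ is admissible, then $\p_1G$, $\p_1^2G$, $\ep\p_3^2G$ and $\p_tG$ are negligible.
\end{itemize}
\end{lemm}

\begin{proof}
We have $\|\Omega\|\ls E$, $|\Omega|_1\ls K$ and $\|\p_1\Omega\|+\sqrt\ep\|\nabla\Omega\|\ls D$. Thus $|\int g\,\Omega_i\Omega_j|\ls|g|_{23}KE$, which proves (i).

For (ii), include the norms of $G$ in $E$ and $D$, so that \eqref{b2} holds for $G$. After one integration by parts, the first three functions contribute at most
\[
\big(|G|_{23}+|\nabla G|_{23}\big)\,|\Omega|_1\big(\|\p_1\Omega\|+\ep\|\p_3\Omega\|\big)\ls K^2D .
\]

To treat $\p_tG$, put $\Gamma=\Lambda\PP$ and $\Xi=\Gamma b=\Lambda b$. The multiplier $\Gamma$ is of order $s$ and annihilates gradients. Hence
\begin{align*}
\rho\dot\Omega-L\Omega-B\cdot\nabla\Xi&=R^1:=[\Gamma,b\cdot\nabla]b-\rho[\Gamma,u\cdot\nabla]u-[\Gamma,a]\dot u,\\
\dot\Xi-M\Xi-B\cdot\nabla\Omega&=R^2:=[\Gamma,b\cdot\nabla]u-[\Gamma,u\cdot\nabla]b-\Gamma(B\dv u).
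\end{align*}
Using the continuity equation and $\dv B=0$, we obtain
\begin{align}
\frac d{dt}\int G(\rho\Omega_i\Omega_j+\Xi_i\Xi_j)
={}&\int\p_tG\,\Omega_i\Omega_j+\int(a\p_tG+\rho u\cdot\nabla G)\Omega_i\Omega_j\notag\\
&+\int(\dot G+G\dv u)\Xi_i\Xi_j-\int(B\cdot\nabla G)(\Omega_i\Xi_j+\Omega_j\Xi_i)\label{wid}\\
&+\sum_{(k,l)=(i,j),(j,i)}\int G\big(\Omega_k(L\Omega_l+R^1_l)+\Xi_k(M\Xi_l+R^2_l)\big).\notag
\end{align}
We show that every term on the right except the first is $O(ED^2)$. For any $I$,
\begin{equation}\label{adv}
|w\cdot\nabla G|_I\ls|w_h|_{123}|\nabla_hG|_I+|w_3|_{123}|\p_3G|_I .
\end{equation}
Taking $I=\{2,3\}$ gives $|a\p_tG+\rho u\cdot\nabla G|_{23}\ls DK$, so the second term is $O(DK\cdot KE)$. Taking $I=\{3\}$ gives $|(\dot G,G\dv u,B\cdot\nabla G)|_3\ls D$. The second line is therefore bounded by $D\,|\Xi|_2|(\Omega,\Xi)|_1\ls DK^2$.

After integration by parts, the terms with $L$ and $M$ are bounded by
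\[
\|G\|_{L^\infty}D^2+|\nabla G|_{23}|(\Omega,\Xi)|_1D\ls ED^2 .
\]
By Lemma \ref{comm}, the transport commutators contribute $DK\|G\|_{L^\infty}E\ls DK^2E$. The commutator $[\Gamma,a]\dot u$ contributes $DK|G|_{123}|\Omega|_1\ls DK^2E$. The term $\Gamma(B\dv u)$ contributes $D|G|_{23}|\Xi|_1\ls DK^2$. Finally, the integral on the left of \eqref{wid} is $O(E^3)$. Integration in time completes the proof.
\end{proof}

Define
\[
Sf(t)=\int_0^te^{(t-\tau)(L-1)}f(\tau)\,d\tau .
\]
We use three properties of $S$, all uniform in $\ep$ and $T$.
\begin{itemize}
\item It is bounded on $L^p$ in time with values in $H^r$ or in the norm $|\cdot|_{23}$, since its multiplier is at most $e^{-(t-\tau)}$.
\item The operators $\p_tS$, $\p_1S$ and $\ep\p_2^2S$ are bounded on $L^2H^r$, by Plancherel's theorem in time.
\item The operators $S$ and $\sqrt\ep\,\p_2S$ map $L^2H^r$ to $L^\infty H^r$, by the Cauchy--Schwarz inequality in time.
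\end{itemize}
Also $S\p_tG=\p_tSG-e^{t(L-1)}G(0)$. Hence $SG$ is admissible whenever $G$ is, and then $S\p_tG$ is negligible by Lemma \ref{weight}.

\begin{lemm}\label{key}
The functions $\p_1u$, $\dv u$ and $\p_2u$ are negligible.
\end{lemm}

\begin{proof}
Lemma \ref{weight} covers $\p_1u$. Next, $\dv u=-\p_ta-\dv(au)$, and $|\dv(au)|_{23}\ls DK$ by \eqref{adv}. So $\mathcal H\dv u$ and $S\mathcal H\dv u$ are negligible for every bounded multiplier $\mathcal H$. Since $\p_2u=\p_2\PP u+\p_2\nabla\Delta^{-1}\dv u$, it remains to treat $\p_2\PP u$. Let
\begin{equation}\label{Z}
Z=S\mathsf f,\qquad\mathsf f:=\p_tb-\p_1^2b-\ep\p_3^2b+\PP(e_2\dv u)=\p_2\PP u+\p_2^2b+\PP F_b .
\end{equation}
The last equality is the projected induction equation. The first expression for $\mathsf f$ shows that $Z$ is negligible. We will prove that $\p_2\PP u-Z$ satisfies Lemma \ref{weight}(i).

\emph{Regularity of $Z$.} We have $\|\mathsf f\|_{s-1}\ls D$, so $\|\p_tZ\|_{L^2H^{s-1}}\ls N$. Moreover,
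\[
Z=b-e^{t(L-1)}b_0-Sb+\ep\p_2^2Sb+S\PP(e_2\dv u).
\]
The properties of $S$ now give
\[
\|Z\|_{L^\infty H^s}+\|\p_1Z\|_{L^2H^s}+\|\p_2Z\|_{L^2H^{s-1}}\ls N .
\]
We include these norms of $Z$, and that of $\p_tZ$, in $E$ and $D$.

\emph{The equation for the remainder.} Fix $0<\kappa<\min(\frac12,s-2)$ and put
\[
\sigma=s-1-\kappa>1,\qquad J_0=\langle\nabla\rangle^\sigma,\qquad\Gamma=J_0\p_2\PP,\qquad Y=J_0(\p_2\PP u-Z).
\]
The multiplier $\Gamma$ is of order $s$. Apply it to the momentum equation, and subtract $J_0$ applied to $(\p_t-L+1)Z=\mathsf f$. By \eqref{Z} all linear sources cancel, and
\begin{equation}\label{Y}
\rho\dot Y-LY+Y=\Gamma(b\cdot\nabla b)-\rho[\Gamma,u\cdot\nabla]u-J_0\PP F_b-aJ_0\p_tZ-\rho u\cdot\nabla J_0Z-[\Gamma,a]\dot u .
\end{equation}

\emph{The first five terms on the right are $O(DK)$ in $L^2$.} The second is covered by Lemma \ref{comm}. By \eqref{prod}, the products
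\[
\p_2b\cdot\nabla b,\quad b\cdot\nabla\p_2b,\quad w_h\cdot\nabla_h\tilde w,\quad b\dv u
\]
are $O(DK)$ in $H^{s-1}$. The terms $aJ_0\p_tZ$ and $u_h\cdot\nabla_hJ_0Z$ are bounded by $\|U\|_{L^\infty}D\ls DK$. Only $u_3\p_3J_0Z$ and the parts $J_0(w_3\p_3\tilde w)$ of $J_0F_b$ remain. For $f\in\{u,b,Z\}$, H\"older's inequality in frequency gives
\[
\big\||\p_1|^{\frac12-\kappa}|\p_2|^\kappa J_0\p_3f\big\|\le\|\p_1f\|_s^{\frac12-\kappa}\|\p_2f\|_{s-1}^\kappa\|f\|_s^{\frac12}\ls K .
\]
Thus $\T(w_3,J_0\p_3f,h)\ls DK\|h\|$ by \eqref{trace}, which bounds $u_3\p_3J_0Z$. Since $\langle\xi+\eta\rangle^\sigma\ls\langle\eta\rangle^\sigma+|\xi|\langle\xi\rangle^{s-1}$, it also gives
\[
\|J_0(w_3\p_3\tilde w)\|\ls DK+\|w_3^*\|\,|\p_3\tilde w|_{123}\ls DK .
\]

\emph{The $L^{4/3}$ estimate.} Test \eqref{Y} with $Y$, using Lemma \ref{comm} for the last term. With $X=\int\rho|Y|^2$,
\begin{align*}
\tfrac12X'+\|\p_1Y\|^2+\|Y\|^2&\le CDK\big(\|Y\|+\|Y\|^{1/2}\|\p_1Y\|^{1/2}\big)\\
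&\le\|\p_1Y\|^2+\tfrac12\|Y\|^2+C(DK)^{4/3}\|Y\|^{2/3}.
\end{align*}
Hence $X'+\frac23X\ls(DK)^{4/3}X^{1/3}$. Divide by $(X+\delta)^{1/3}$, integrate, and let $\delta\to0$:
\[
\int_0^T\|Y\|^{4/3}\,dt\ls\|u_0\|_s^{4/3}+\int_0^T(DK)^{4/3}\,dt\ls N^{4/3}.
\]
Since $\sigma>1$, we have $|\p_2\PP u-Z|_{23}\ls\|Y\|$. Lemma \ref{weight}(i) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
We return to the original $E$ and $D$. The identity \eqref{en}, Lemma \ref{top} with $\Gamma=\Lambda$, and Lemmas \ref{expand} and \ref{key} give
\[
\sup_{[0,T]}E^2+\int_0^TD_0^2\ls\|U_0\|_s^2+N^3 .
\]
Lemma \ref{enh} completes the proof.
\end{proof}

\subsection{Global existence and uniqueness}

The proof of Lemma \ref{basic} uses only $|a|\le\frac12$ and the finiteness of $E$ and $D$, provided the constants may depend on $\sup E$. We may therefore use it in the uniqueness class.

\begin{lemm}\label{diff}
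Let $U$ and $\tilde U$ solve \eqref{sys} on $[0,T]$ with parameters $\ep$ and $\tilde\ep$. Suppose that both satisfy $|a|\le\frac12$ and $\sup E+\|D\|_{L^2}\le N_1$. Then, on $[0,T]$,
\[
\|U-\tilde U\|\le C(T,N_1)\big(\|U_0-\tilde U_0\|+|\ep-\tilde\ep|\big).
\]
\end{lemm}

\begin{proof}
Put $\bar U=(\bar a,\bar u,\bar b)=U-\tilde U$ and $\tilde g=\p_t\tilde u+\tilde u\cdot\nabla\tilde u$. Dots refer to the velocity $u$. Then
\begin{align*}
&\dot{\bar a}+\bar a\dv u+\tilde\rho\dv\bar u+\bar u\cdot\nabla\tilde a=0,\\
&\rho\dot{\bar u}-L\bar u-\nabla\dv\bar u+\nabla(q-\tilde q)=B\cdot\nabla\bar b+\bar b\cdot\nabla\tilde b-\rho\bar u\cdot\nabla\tilde u-\bar a\tilde g+(\ep-\tilde\ep)(\p_2^2+\p_3^2)\tilde u,\\
&\dot{\bar b}-M\bar b+B\dv\bar u+\bar b\dv\tilde u=B\cdot\nabla\bar u+\bar b\cdot\nabla\tilde u-\bar u\cdot\nabla\tilde b+(\ep-\tilde\ep)\p_3^2\tilde b .
\end{align*}
Test with $\bar U$ and put $D_1=1+D+\tilde D$. The terms with $B\cdot\nabla$ cancel. Those with $\dv\bar u$ are $O(\|\bar U\|\|\dv\bar u\|)$ and are absorbed by the dissipation. By Lemma \ref{basic}, $\|\nabla(u,\tilde u,\tilde b)\|_{L^\infty}\ls D_1$ and
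\[
\T\big(\bar a,(\nabla\tilde a,\tilde g),\bar u\big)\ls D_1\|\bar a\|\,|\bar u|_1\le\tfrac12\|\p_1\bar u\|^2+CD_1^{4/3}\|\bar U\|^2 .
\]
The last terms in the equations contribute $O(|\ep-\tilde\ep|\,\|\bar U\|)$. Since $D_1^{4/3}\in L^1(0,T)$, Gronwall's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}, except for the decay]
First let $\ep>0$ and $U_0\in H^\infty$. The system is then hyperbolic in $a$ and strongly parabolic in $(u,b)$. By the classical local theory \cite{Ka,VH}, for each integer $k\ge4$ there is a unique solution in $C([0,T];H^k)$ with $(u,b)\in L^2H^{k+1}$. The time $T$ is bounded below in terms of $\ep$, $\|U_0\|_k$ and $\inf\rho_0$. The condition $\dv b=0$ is propagated.

Suppose \eqref{boot} holds. Write the last two equations as
\[
\p_tu-\rho^{-1}(Lu+\nabla\dv u)=f_1,\qquad\p_tb-Mb=f_2 .
\]
Moser's inequality gives $\|(f_1,f_2)\|_{k-1}\le C_k\|U\|_k$. For $|\alpha|\le k$, the Kato--Ponce inequality \cite{KP} and $\|\nabla a\|_{L^6}\ls1$ give
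\begin{align*}
\|[\p^\alpha,\rho^{-1}]\nabla^2u\|_{L^{3/2}}&\le C_k\big(\|u\|_{k+1}+\|a\|_k\|u\|_3\big),\\
\|[\p^\alpha,u\cdot\nabla]a\|+\|\rho\dv u\|_k&\le C_k\big(\|u\|_{k+1}+\|a\|_k\|u\|_3\big).
\end{align*}
Pair the first commutator with $\|\p^\alpha u\|_{L^3}\ls\|u\|_k^{1/2}\|u\|_{k+1}^{1/2}$. Absorbing $\|(u,b)\|_{k+1}$ by the dissipation, we get
\[
\tfrac d{dt}\|U\|_k^2\le C_{k,\ep}\big(1+\|u\|_3^2\big)\|U\|_k^2 .
\]
The coefficient is locally integrable because $\sqrt\ep\|\nabla u\|_s\ls D$. So the solution persists in $H^\infty$ as long as \eqref{boot} holds. For small $\delta_0$, Proposition \ref{apriori} and a continuity argument show that it is global and satisfies \eqref{main}.

In general, approximate $U_0$ by frequency truncation and $\ep$ by $\max(\ep,1/n)$. By Lemma \ref{diff} and interpolation, the solutions converge in $C([0,T];H^r)$ for all $T$ and all $r<s$. The limit solves \eqref{sys} and satisfies \eqref{main} by lower semicontinuity. Lemma \ref{diff} also gives uniqueness.

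Finally, the proof of Lemma \ref{top} applies to the limit with the smoothing multiplier $\Gamma=\Lambda e^{\delta\Delta}$. Together with Lemma \ref{comm} it gives $|\mathsf e_\Gamma'|\ls D^2+EDK\in L^1_{\rm loc}$, uniformly in $\delta$. Thus $\mathsf e_\Lambda$ is continuous in time. Since $\Lambda U$ is weakly continuous and $\rho$ is continuous in $L^\infty$, it follows that $U\in C([0,\infty);H^s)$.
\end{proof}

\section{Decay and convergence of solutions}\label{s4}

\begin{lemm}\label{decay}
The solution of Theorem \ref{th1} satisfies $\|U(t_0)\|^2\ls\int_{t_0}^\infty D^2\,dt$ for all $t_0\ge0$.
\end{lemm}

\begin{proof}
Put $\mathfrak a=a+Q/c^2$ and $V=(c\mathfrak a,u,b)$, so that $q=c^2\mathfrak a+b_2$. For small $\delta_0$ the norms $\|V\|$ and $\|U\|$ are comparable. By \eqref{b1}, $\|(\nabla_hV,\nabla q)\|_{s-1}\ls D$. Since $c^2\dot{\mathfrak a}=P'(\rho)\dot a+b\cdot\dot b$, we have
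\[
\p_tV=\mathcal AV-u_3\p_3V+b_3\,\Sigma\,\p_3V+R .
\]
Here $\Sigma V=(0,b,u)$ and
\[
\mathcal AV=(-c\dv u,\ Lu+\nabla\dv u-\nabla q+\p_2b,\ Mb-e_2\dv u+\p_2u).
\]
The remainder $R$ is a sum of products $kg$ with $k\in\{U,P'(\rho)-c^2\}$ and $g\in\{\nabla_hV,\dot U,\dv u\}$. In each of them $|k|_2\ls K$ and $|g|_3\ls D$.

Let $\chi\in C_c^\infty(\mathbb R)$ be even and equal to $1$ near $0$. For $\ell,\lambda>0$ put $\chi_\ell=\chi(x_1/\ell)$, and let $m$ be the multiplier with symbol $1-\chi(\xi_3/\lambda)$. We test the equation with $h=\chi_\ell^2m^2V$. Uniformly in $\ell$ and $\lambda$, we have $|h|_1+|\chi_\ell^2mV|_1\ls K$ and $|V|_2\ls K$. Hence $|\langle R,h\rangle|\ls DK^2$.

For the vertical transport terms, note that
\[
|m(\xi_3+\eta_3)-m(\eta_3)|\,|\eta_3|\ls|\xi_3|\qquad\text{uniformly in }\lambda .
\]
Commute $m$ with $w_3$ and integrate by parts in $x_3$, using the symmetry of $\Sigma$. These terms are then bounded by
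\[
\T(\p_3w_3,V,\chi_\ell^2mV)\le|\p_3w_3|_3|V|_2|\chi_\ell^2mV|_1\ls DK^2 .
\]

The second order terms of $\mathcal A$ contribute $O(D^2+\ell^{-1}D)$. The first order terms contribute exactly $\int\p_1(\chi_\ell^2)\,(mq)(mu_1)$, and $\|mq\|\ls\lambda^{-1}\|\p_3q\|\ls\lambda^{-1}D$. Therefore
\[
\Big|\frac d{dt}\|\chi_\ell mV\|^2\Big|\le CD^2+C_\lambda\ell^{-1}D,
\]
with $C$ independent of $\ell$ and $\lambda$. Also $\|\chi_\ell mV\|^2\ls\ell\|V\|\|\p_1V\|\ls\ell D$.

Take $T\ge2t_0$ and $\ell=\sqrt T$. Integrate from $t_0$ to $t$, and average over $t\in[T/2,T]$:
\[
\|\chi_\ell mV(t_0)\|^2\le C\int_{t_0}^\infty D^2\,dt+C_\lambda T^{-1/2}\int_0^TD\,dt .
\]
The last term tends to zero as $T\to\infty$, because $D\in L^2(0,\infty)$. Let $T\to\infty$ and then $\lambda\to0$.
\end{proof}

Thus $\|U(t)\|\to0$. Interpolation with \eqref{main} completes the proof of Theorem \ref{th1}.

\begin{proof}[Proof of Theorem \ref{th2}]
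Lemma \ref{diff} gives $\|U^\ep-U^0\|\le C_T\ep$ on $[0,T]$. For $t\ge T$, the identity \eqref{en} gives
\[
\|U^\ep(t)\|+\|U^0(t)\|\ls\|U^\ep(T)\|+\|U^0(T)\|\le2\|U^0(T)\|+C_T\ep .
\]
Hence $\limsup_{\ep\to0}\sup_{t\ge0}\|U^\ep-U^0\|\ls\|U^0(T)\|$. Let $T\to\infty$, using Lemma \ref{decay}, and interpolate with \eqref{main}.
\end{proof}

\section{Norm inflation}\label{s5}

We prove Theorem \ref{th3}. Put $\nu=1$ in case (i) with $s=2$, and $\nu=0$ otherwise.

\subsection{The profiles}

Let $z\in\mathbb R$ and $y=(y_2,y_3)$. Write $r=|y|$, $y^\perp=(-y_3,y_2)$ and $\p_\theta=y^\perp\cdot\nabla_y$. We construct solutions $\vv=(W,V)$, with $W$ scalar and $V\in\mathbb R^2$, of
\begin{equation}\label{prof}
\p_\tau\vv+V\cdot\nabla_y\vv+(0,\nabla_y\Pi_0)=\nu(\p_z^2\vv-\vv),\qquad\dv_yV=0 .
\end{equation}
Fix $\Theta\in C_c^\infty((1,2))$ with $\Theta(r)=r$ on $[\frac54,\frac74]$. Given $0\ne\phi_0\in C_c^\infty(\mathbb R)$, put $\phi=e^{-\nu\tau}e^{\nu\tau\p_z^2}\phi_0$, and let $f(\tau,z,r)$ solve
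\[
\p_\tau f+i\phi\,\Theta(r)f=\nu(\p_z^2f-f),\qquad f|_{\tau=0}=\phi_0 .
\]
For any smooth $\omega(r)$ that is constant near $0$ and vanishes for large $r$, the functions
\[
V=\phi\,\Theta(r)y^\perp,\qquad\Pi_0=-\phi^2\int_r^\infty\varsigma\,\Theta(\varsigma)^2d\varsigma,\qquad W=\omega(r)\operatorname{Re}[(y_2+iy_3)f]
\]
solve \eqref{prof}. They are smooth, compactly supported in $y$, and Schwartz in $z$.

\begin{lemm}\label{profile}
One can choose $\phi_0$, $\omega$ and $\tau_*>0$ such that $\||\nabla_y|^sW(\tau_*)\|>2/\eta$ and
\[
\|\langle\nabla_y\rangle^s\vv(0)\|\le\eta/2\quad\text{if }\nu=0,\qquad
\|\nabla_y^2\vv(0)\|\le\eta/2\ \text{ and }\ \tau_*\le\eta\quad\text{if }\nu=1 .
\]
\end{lemm}

\begin{proof}
If $\nu=0$, take $0\ne\omega\in C_c^\infty((\frac54,\frac74))$ and $\phi_0$ small. On the support of $\omega$ we have $f=\phi_0e^{-i\tau\phi_0r}$. For each $z$ with $\phi_0(z)\ne0$, the function $W(\tau,z,\cdot)$ has fixed compact support and constant nonzero $L^2$ norm, and it tends weakly to $0$ as $\tau\to\infty$. By Rellich's theorem and Fatou's lemma, $\||\nabla_y|^sW(\tau)\|\to\infty$.

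If $\nu=1$, first choose $\phi_0$ with $\|\nabla_y^2V(0)\|\le\eta/4$. The function $W_1=\operatorname{Re}[(y_2+iy_3)f]$ satisfies
\[
\nabla_y^2W_1|_{\tau=0}=0,\qquad\p_\tau\nabla_y^2W_1|_{\tau=0}=\phi_0^2\,\nabla_y^2(\Theta y_3)\not\equiv0 .
\]
So there is $\tau_*\in(0,\eta]$ with $c_*:=\|\nabla_y^2W_1(\tau_*)\|_{L^2(r\le2)}>0$. Fix $\gamma>2/(c_*\eta)$ and put
\[
\omega(r)=\gamma\,\psi(\log r/\log R),\qquad R\ge2,
\]
where $\psi$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $\|\nabla_y^2W(\tau_*)\|\ge\gamma c_*>2/\eta$. On the other hand, $|\nabla_y^2(\omega y_2)|\ls\gamma/(r\log R)$, and it vanishes outside $R\le r\le R^2$. Hence $\|\nabla_y^2W(0)\|\ls\gamma\|\phi_0\|(\log R)^{-1/2}$, which is at most $\eta/4$ for large $R$.
\end{proof}

\subsection{Comparison with exact solutions}

From now on the profile is fixed, and constants may depend on it and on $\tau_*$. We choose parameters $A,\mu,\ell$ in one of three regimes:
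\begin{itemize}
\item[(a)] In case (i) with $s<2$, fix $0<\beta<\min(1,2-s)$. Take $A=\mu^\beta$, $\ell=\mu^{2(2-s-\beta)}$ and $\ep_0=\mu^{-3}$, with $\mu\to\infty$.
\item[(b)] In case (i) with $s=2$, take $A=\ell=1$ and $\ep_0=\mu^{-3}$, with $\mu\to\infty$.
\item[(c)] In case (ii), take $\mu=1$, $\ell=A^{-2}$ and $\ep_0=A^2$, with $A\to0$.
\end{itemize}
In each regime $A\le\mu$, $\ell\ge1$, $\mu\ell\to\infty$, and $n:=A\ell^{1/2}\mu^{-2}=\mu^{-s}$. Put $t_*=\tau_*/A$ and, with $x'=(x_2,x_3)$,
\[
\uu=\frac A\mu\Big(W,\ V+\frac{y^\perp\p_\theta\p_zW}{\mu\ell}\Big)\Big(At,\frac{x_1}\ell,\mu x'\Big),\qquad
\Pi=\frac{A^2}{\mu^2}\,\Pi_0\Big(At,\frac{x_1}\ell,\mu x'\Big).
\]
Since $\p_\theta^2W=-W$, we have $\dv\uu=0$. Take $u_0=\uu(0)\in C_c^\infty$. By Lemma \ref{profile} and $n\mu^s=1$, we have $\|u_0\|_s\le\eta$ far enough along each regime. In (a) and (b) we also have $t_*\le\eta$.

On $[0,t_*]$, equation \eqref{prof} gives
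\[
\mathsf g:=\p_t\uu+\uu\cdot\nabla\uu=-\nabla\Pi+\nu(\p_1^2\uu-\uu)+\mathsf r,\qquad\|\mathsf r\|\ls\frac{An}{\mu\ell}.
\]
Scaling also gives
\[
\|(\nabla\uu,\mathsf g)\|_{L^\infty}\ls A,\quad\|\uu\|\ls n,\quad\|\p_1\uu\|\ls\frac n\ell,\quad\|\nabla\uu\|\ls\mu n,\quad\|\Pi\|\ls\frac{An}\mu .
\]

Let $U$ be a finite-energy solution with $0\le\ep\le\ep_0$. In case (ii) we set $b=0$ in what follows. Put $v=u-\uu$ and
\[
\mathcal R=\int\Big(\tfrac12\rho|v|^2+\Phi(\rho)+\tfrac12|b|^2\Big),\qquad\text{so that}\quad\mathcal R(0)=0 .
\]
Test the momentum equation with $\uu$ and the continuity equation with $|\uu|^2/2$, and combine the results with the energy inequality. In time-integrated form this yields
\[
\mathcal R'+\mathsf d(v,b)\le\int\Big(v\cdot L\uu-\rho v\cdot(\mathsf g+v\cdot\nabla\uu)+b\cdot(b\cdot\nabla\uu)-\p_2b\cdot\uu\Big).
\]
The terms $av\cdot\mathsf g$, $\rho v\cdot(v\cdot\nabla\uu)$ and $b\cdot(b\cdot\nabla\uu)$ are $O(A\mathcal R)$. Insert the formula for $\mathsf g$ into $v\cdot\mathsf g$. Then integrate by parts in $v\cdot\nabla\Pi$ and in $v\cdot(L-\nu\p_1^2)\uu$, and absorb the derivatives of $v$ in $\mathsf d(v,b)$. We obtain
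\begin{equation}\label{rel}
\mathcal R'\le CA\mathcal R+Cn^2\Big(\frac{A^2}{\mu^2}+\frac A{\mu^2\ell^2}+\ep\mu^2+\frac{1-\nu}{\ell^2}\Big)+\mathcal M,
\end{equation}
where
\[
\mathcal M=\int(\nu v-\p_2b)\cdot\uu-\|\p_2b\|^2 .
\]
The bracket in \eqref{rel} is $o(A)$ in each regime. We claim that
\begin{equation}\label{mag}
\sup_{t\le t_*}\int_0^t\mathcal M\,d\tau\le o(n^2),
\end{equation}
uniformly in $\ep\le\ep_0$ and in the solution. In (c), $\mathcal M=0$. In (a), $\mathcal M\ls n^2$ and $t_*\to0$. In (b), completing the square gives
\[
\mathcal M=\int(u+\p_2b)\cdot\uu-\|\p_2b+\uu\|^2 .
\]
The energy inequality bounds $(u,b)$ in $L^\infty L^2$, and $(\p_2b,\dv u)$ in $L^2L^2$, by $Cn$. The induction equation reads
\[
\p_2(u+\p_2b)=\p_tb-\p_1^2b-\ep\p_3^2b+e_2\dv u-\nabla\times(u\times b).
\]
Test it with $\varphi=\mu^{-2}\Psi(t,x_1,\mu x')$, where $\Psi\in C_c^\infty$ is a fixed vector field. We have
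\[
\|(\varphi,\p_t\varphi,\p_1^2\varphi,\ep\p_3^2\varphi)\|\le C_\Psi n/\mu,\qquad\|\nabla\varphi\|_{L^\infty}\le C_\Psi/\mu .
\]
Hence, for all $t\le t_*$,
\[
\Big|\int_0^t\!\!\int(u+\p_2b)\cdot\mu^{-1}(\p_{y_2}\Psi)(\tau,x_1,\mu x')\Big|\le C_\Psi n^2/\mu .
\]
The fields $\p_{y_2}\Psi$ are dense in $L^2((0,\tau_*)\times\mathbb R^3)$, and $\|u+\p_2b\|_{L^2L^2}\ls n$. Approximating $\vv$ by such fields proves \eqref{mag}.

Since $At_*=\tau_*$, Gronwall's inequality in \eqref{rel} now gives $\|u(t_*)-\uu(t_*)\|=o(n)$. Equivalently,
\[
\tilde W(z,y):=\frac\mu A\,u_1\Big(t_*,\ell z,\frac y\mu\Big)\longrightarrow W(\tau_*)\quad\text{in }L^2,
\]
uniformly in $\ep\le\ep_0$ and in the solution. Since $n\mu^s=1$, we have $\|u(t_*)\|_s\ge\||\nabla_y|^s\tilde W\|$. By Lemma \ref{profile} and lower semicontinuity, this is at least $1/\eta$ far enough along the regime. Theorem \ref{th3} is proved. \qed

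\appendix
\section{Anisotropic inequalities}

Parts (a) and (b) below are Fourier versions of the anisotropic inequalities used in \cite{WZ,LWZ}.

\begin{lemm}\label{app}
Let $s>2$.

(a) If $I_1,I_2,I_3$ partition $\{1,2,3\}$, empty sets being allowed, then
\[
\Big|\int fgh\Big|\ls\T(f,g,h)\le|f|_{I_1}|g|_{I_2}|h|_{I_3}.
\]
Also $\|f\|_{L^\infty}\ls|f|_{123}$ and $|fg|_I\ls|f|_{123}|g|_I$.

(b) For $r>\frac12$ and $\frac12<\theta\le1$,
\begin{gather*}
|f|_j\ls\|f\|^{\frac12}\|\p_jf\|^{\frac12},\qquad|f|_3\ls\|f\|_r,\qquad|f|_{23}\ls\|f\|_{r+\frac12},\qquad|f|_{123}\ls\|\nabla f\|_{s-1},\\
|f|_{23}\ls\|f\|_{s-1}^{\frac12}\|\p_2f\|_{s-2}^{\frac12},\qquad|f|_{123}\ls\|f\|_{s-1}^{\frac12}\|\p_1f\|_{s-1}^{\frac12},\qquad
\big||\nabla|^{s-\theta}f\big|_2\ls\|f\|_s^{\frac12}\|\p_2f\|_{s-1}^{\frac12}.
\end{gather*}

(c) For $0<\kappa<\frac12$,
\begin{align}
\|fg\|_{s-1}&\ls\|f\|_{s-1}^{\frac12}\|\p_1f\|_{s-1}^{\frac12}\|g\|_{s-1},\label{prod}\\
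\T(f,g,h)&\ls\|\nabla f\|\,\big\||\p_1|^{\frac12-\kappa}|\p_2|^\kappa g\big\|\,\|h\| .\label{trace}
\end{align}
\end{lemm}

\begin{proof}
(a) Apply Young's inequality with exponents $(1,2,2)$ in each coordinate in turn. By Minkowski's inequality, moving the $L^1$ integrations to the outside only increases the resulting mixed norms. The other two claims follow from Fourier inversion and the translation invariance of the norms in $\xi$.

(b) The first line follows from the Cauchy--Schwarz inequality. For the first bound in the second line, apply the one-dimensional inequality $\|F\|_{L^1}\ls\|F\|_{L^2}^{1/2}\|\xi_2F\|_{L^2}^{1/2}$ in $\xi_2$, and then use $\langle\xi_3\rangle^{3/2-s}\in L^2(\mathbb R)$. For the second, apply it in $\xi_1$ and use $\langle(\xi_2,\xi_3)\rangle^{1-s}\in L^2(\mathbb R^2)$. Both steps require $s>2$. For the third, apply the bound for $|\cdot|_2$ to each inhomogeneous dyadic block, and sum the series $\sum_{k\ge0}2^{k(1/2-\theta)}$.

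(c) By (a), $\|fg\|_{s-1}\ls|f|_{123}\|Jg\|+|Jf|_1|g|_{23}$, and (b) gives \eqref{prod}. For \eqref{trace} we may assume $\hat f,\hat g\ge0$ and estimate $\|fg\|$. For fixed $x_3$, H\"older's inequality and the one-dimensional Sobolev inequality in $x_1$ and in $x_2$ give
\[
\|fg\|_{L^2(\mathbb R^2)}\ls\big\||\p_1|^\kappa|\p_2|^{\frac12-\kappa}f\big\|_{L^2(\mathbb R^2)}\big\||\p_1|^{\frac12-\kappa}|\p_2|^\kappa g\big\|_{L^2(\mathbb R^2)} .
\]
The first factor is at most $\|f(\cdot,x_3)\|_{\dot H^{1/2}(\mathbb R^2)}\ls\|\nabla f\|$, by the trace inequality. Take the $L^2$ norm in $x_3$.
\end{proof}

\end{document}
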